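# Universal bounded symbols in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koizumi proved that bounded symbols with values in a reciprocity sheaf satisfy three Steinberg-type relations, two of them only in characteristic different from 2. We determine all relations by computing the universal bounded symbol. The computation allows any number of Witt vector variables, of any lengths, in any characteristic. Outside characteristic 2, Koizumi's relations turn out to be complete and to characterize boundedness. In characteristic 2 two of them are false, and we find all the additional symbols.

## 1. Results

Let $k$ be a perfect field of characteristic $p\ge0$. We use the terminology of the source paper [Ko]. Differential forms are absolute. Put $P_{a,b}=(\mathbb P^1,a[0]+b[\infty])$, so that $\mathbb W_n^+=P_{0,n+1}/\{0\}$ and $\mathbb G_m^+=P_{1,1}/\{1\}$. For $r\ge1$, $s\ge0$ and $\nu=(\nu_1,\dots,\nu_r)$ with all $\nu_i\ge2$, set
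$$H^s_\nu=h_0^{\rm Nis}\big(\mathbb W^+_{\nu_1-1}\boxtimes\dots\boxtimes\mathbb W^+_{\nu_r-1}\boxtimes(\mathbb G_m^+)^{\boxtimes s}\big).$$
By [Ko, Theorem 3.5], bounded symbols $\prod_i\mathbb W_{\nu_i-1}(K)\times(K^\times)^s\to F(K)$ for a reciprocity sheaf $F$ are the same as morphisms $H^s_\nu\to F$. Bounded $(r,s)$-symbols are the case $\nu=\mathbf 2=(2,\dots,2)$.

With unchanged entries omitted, Koizumi's relations are:

- **(ST1)** $\varphi(\ \mid a,1-a)=0$.
- **(ST2)** $\varphi(ca\mid a)+\varphi(c(1-a)\mid1-a)=0$.
- **(ST3)** $\varphi(bc,ad\mid\ )+\varphi(ac,bd\mid\ )=\varphi(c,abd\mid\ )+\varphi(abc,d\mid\ )$.

### Previously known results

- Rülling–Sugiyama–Yamazaki [RSY] proved $h_0^{\rm Nis}((\mathbb G_m^+)^{\boxtimes s})\cong K^M_s$. They also proved $H^0_{(2,2)}\cong\mathcal O\oplus\Omega^1$ for $p\neq2$, and $H^s_{(2)}\cong\Omega^s$ for $p\ne2,3,5$.
- Koizumi [Ko] proved that bounded $(r,s)$-symbols satisfy (ST1), and also (ST2) and (ST3) if $p\ne2$. He deduced $H^s_{(2)}\cong\Omega^s$ for $p\neq2$.
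- Koizumi–Miyazaki [KM] later obtained the de Rham–Witt sheaves, for $p\geq3$, from one Witt factor with a $\mathbb Q$-divisor as modulus and $s$ factors $\mathbb G_m^+$. The analogues for additive Chow groups are due to Bloch–Esnault and Rülling [Rü].

I know of no earlier computation of $H^s_\nu$ for $r\ge3$, or for $r=2$ and $s>0$, and of no classification of bounded symbols in characteristic 2. Literature other than [Ko] is cited from memory.

### New results

Write $\operatorname{dlog}b=\operatorname{dlog}b_1\cdots\operatorname{dlog}b_s$ and $\operatorname{dlog}a_I=\prod_{i\in I}\operatorname{dlog}a_i$, in increasing order. We read $a\operatorname{dlog}a$ as $da$.

**Theorem 1.** *Let $r\ge1$ and $s\ge0$.*

**(a)** *If $p\ne2$, the forms $a_1\cdots a_r\operatorname{dlog}a_I\operatorname{dlog}b$ give an isomorphism*
$$H^s_{\mathbf 2}\cong\bigoplus_{I\subset\{2,\dots,r\}}\Omega^{s+|I|}.$$

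**(b)** *If $p\neq 2$, then $H^s_{\mathbf 2}(K)$ is the quotient of $K^{\otimes r}\otimes(K^\times)^{\otimes s}$ by (ST1)–(ST3), for every field $K/k$. An $(r,s)$-symbol is bounded **if and only if** it satisfies (ST1)–(ST3).*

**(c)** *If $p=2$, then*
$$H^s_{\mathbf 2}\cong\Omega^s_{\rm closed}\oplus\bigoplus_{(\Sigma,I)}\Omega^{s+|I|}.$$
*Here $\emptyset\ne\Sigma\subset\{1,\dots,r\}$ and $I\subset\Sigma\setminus\{\min\Sigma\}$, and the pair $(\{1,\dots,r\},\emptyset)$ is omitted. The components are*
$$(a_1\cdots a_r)^2\operatorname{dlog}b\qquad\text{and}\qquad\prod_{i\in\Sigma}a_i\prod_{i\notin\Sigma}a_i^2\cdot\operatorname{dlog}a_I\operatorname{dlog}b.$$
*In particular, (ST2) and (ST3) both fail for bounded symbols in characteristic 2.*

We deduce this from a computation for arbitrary $\nu$. Let $\mathbb W_M\Omega^*$ be the big de Rham–Witt complex for the truncation set $\{1,\dots,M\}$. Let $\Lambda$ be the exterior algebra over $\mathbb Z$ on generators $\theta_1,\dots,\theta_r$ of degree $-1$.

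Throughout, $m$ denotes a **primitive** vector in $\mathbb Z_{>0}^r$. Make the graded tensor product
$$E_{m,M}=\Lambda\otimes\mathbb W_M\Omega^*$$
a differential graded ring by setting $\partial\theta_i=-m_i$ and $\partial=d$ on forms. Let $Z^s_{m,M}$ be its cocycles of degree $s$. Put
$$N=N(m)=\min_i\lfloor\nu_i/m_i\rfloor,\qquad J=J(m)=\{i:Nm_i=\nu_i\},$$
$$R_m=\sum_{i\in J}\partial(\theta_i\Lambda\otimes V_N\Omega^*),\qquad Q^s_m=Z^s_{m,N}/R^s_m.$$
For all but finitely many $m$ we have $N=0$ and hence $Q^s_m=0$. Finally set
$$B(x)=\prod_{i=1}^r(1+\theta_i\operatorname{dlog}x_i),\qquad\phi_m(x|y)=[x^m]B(x)\operatorname{dlog}y,$$
where $x^m=\prod x_i^{m_i}$ and $\operatorname{dlog}a=[a]^{-1}d[a]$.

**Theorem 2.** *For all $p,r,s,\nu$, the forms $\phi_m$ induce an isomorphism of reciprocity sheaves*
$$H^s_\nu\xrightarrow{\ \sim\ }\bigoplus_mQ^s_m.$$

**Corollary 3.** *If all $\nu_i$ are invertible in $k$, then*
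$$H^s_\nu\cong\bigoplus_m\ \bigoplus_{I\subset\{2,\dots,r\}}\mathbb W_{N'(m)}\Omega^{s+|I|},\qquad N'(m)=\min_i\Big\lfloor\frac{\nu_i-1}{m_i}\Big\rfloor.$$
*For $r=1$ and any $p$, we have $H^s_{(n)}\cong\mathbb W_n\Omega^s/V_n\Omega^s$.*

The method is to make zero-cycles a ring under convolution and to split this ring by idempotents attached to cocharacters of $\mathbb G_m^r$. Section 5 uses the idea, from [Rü] and [KM], of putting a Witt complex structure on cycles. Two analogues in $K$-theory, not used here, are J. Davis's decomposition of iterated Nil groups by primitive vectors and van der Kallen's computation of $K_2$ of dual numbers, where 2 is also exceptional.

## 2. Background

### Zero-cycles

Let $\mathcal X=(X,D)$ be a proper modulus pair and $K/k$ a field. The group $h_0(\mathcal X)(K)=h_0^{\rm Nis}(\mathcal X)(K)$ is $Z_0(X^\circ_K)$ modulo the cycles $\gamma_*\operatorname{div}f$. Here $\gamma:C\to X_K$ is a map from a normal proper integral curve with image not contained in $D$, and $f\equiv1\bmod\gamma^*D$. These groups are functorial for admissible correspondences, and they have external products, base change and traces [KSY2, RSY].

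Every zero-cycle is a combination of traces of rational points. We therefore have the following principle.

**(P)** An identity between additive maps commuting with traces can be checked on rational points over all fields. The same holds for biadditive maps satisfying the projection formula in each variable.

Let $T=\mathbb G_m^r$ and $\mathcal Z^s=Z_0((T\times\mathbb G_m^s)_K)$. Write $\langle x|y\rangle$ for a rational point. External product followed by multiplication in $T$ makes $\mathcal Z^*$ a graded ring, with
$$\langle x|y\rangle\langle x'|y'\rangle=\langle xx'|y,y'\rangle.$$
The map $\mathcal Z^*\to H^*_\nu(K)$ is onto, since points with some $x_i=0$ have class zero. Multiplication by a rational point preserves the relations. By the projection formula the kernel is a two-sided ideal, so $H^*_\nu(K)$ is a ring.

For $z\in Z_0(\mathbb G_{m,K})$, define $\tau(z)\in\mathbb W(K)=1+tK[[t]]$ by $\tau\langle a\rangle=[a]=1-at$ and compatibility with traces. Define $\tau^-(z)$ and $\operatorname{Nm}z\in K^\times$ in the same way from $[a^{-1}]$ and $a$.

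For a curve, $h_0$ is the relative Picard group [RY, Theorem 1.1]. Expanding rational functions at $0$ and $\infty$, as in [Ko, Proposition 1.1], gives for $a,b\geq1$
$$(\tau^-,(\deg,\operatorname{Nm}),\tau):\ h_0(P_{a,b})(K)\cong\mathbb W_{a-1}(K)\times(\mathbb Z\oplus K^\times)\times\mathbb W_{b-1}(K).\tag{1}$$
Likewise $\tau:H^0_{(b)}(K)\cong\mathbb W_{b-1}(K)$. By (P) these are ring isomorphisms, where $K^\times$ is a square-zero ideal.

By the computation of $K^M_s$ in [RSY], the class of $\langle x|y\rangle$ satisfies the Milnor relations in $y$. It vanishes if some $y_j=-1$: either $p=2$, or $2$ is invertible in the $\mathbb W_{\nu_1-1}(K)$-algebra $H^*_\nu(K)$. Hence it is multilinear and alternating in $y$.

We also use Saito's theorems, recalled in [Ko, §1]: reciprocity sheaves are closed under subquotients in $\mathbf{NST}$, and their sections inject into their values at generic points.

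### De Rham–Witt forms

We use three standard facts for $k$-algebras. A *log monomial* is a product, possibly empty, of forms $\operatorname{dlog}a$.

**(W1)** The system $\mathbb W_S\Omega^*_A$, indexed by finite truncation sets $S$, is the initial Witt complex over $A$ [He]. Over a field $\operatorname{dlog}(-1)=0$, and the definition reads as follows. A Witt complex is a projective system of graded-commutative differential graded rings $\mathcal E_S$, with ring maps $F_n:\mathcal E_S\to\mathcal E_{S/n}$, additive maps $V_n:\mathcal E_{S/n}\to\mathcal E_S$, and ring maps $\mathbb W_S(A)\to\mathcal E^0_S$ compatible with these, such that
$$\begin{gathered}F_1=V_1=1,\quad F_nF_l=F_{nl},\quad V_nV_l=V_{nl},\quad F_nV_n=n,\\ F_nV_l=V_lF_n\ \text{ if }(n,l)=1,\qquad \xi\, V_n\eta=V_n(F_n\xi\cdot\eta),\end{gathered}\tag{2}$$
$$F_ndV_n=d,\qquad F_nd[a]=[a]^{n-1}d[a].\tag{3}$$
One has $V_nd=ndV_n$, $F_n\operatorname{dlog}a=\operatorname{dlog}a$ and $(\operatorname{dlog}a)^2=0$. Moreover $\mathbb W_1\Omega^*=\Omega^*$ and
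$$\ker(\mathbb W_n\Omega^*\to\mathbb W_{n-1}\Omega^*)=V_n\Omega^*+dV_n\Omega^*.\tag{4}$$

**(W2)** Each $\mathbb W_M\Omega^q$ is a reciprocity sheaf. Restriction, $d$, $F_n$ and $V_n$ commute with transfers. For a finite extension $L/K$, the trace is $\mathbb W_M\Omega^*_K$-linear, is the usual trace in degree 0, and satisfies $\operatorname{Tr}\operatorname{dlog}a=\operatorname{dlog}N_{L/K}a$.

**(W3)** (Residue theorem for logarithmic poles.) Let $C/K$ be a normal proper integral curve and $\eta\in\mathbb W_M\Omega^{q+1}_{K(C)}$. Suppose that at each closed point $P$ we have $\eta=\alpha_P+\operatorname{dlog}\pi_P\cdot\beta_P$, where $\pi_P$ is a uniformizer, $\alpha_P,\beta_P$ are regular at $P$, and almost all $\beta_P$ are zero. Then $\sum_P\operatorname{Tr}_{K(P)/K}\beta_P(P)=0$.

For (W2) and (W3), see [Rü, §§1–2] and Rülling's appendices to [KSY1]. They reduce to the $p$-typical case, or to $\Omega^*$ if $p=0$, by the usual product decomposition of $\mathbb W_M\Omega^*$. They hold for $p=2$ as well, since the pushforward formalism of [Gr, CR] has no restriction on $p$. In that formalism, (W3) follows from functoriality of pushforward along $P\to C\to\operatorname{Spec}K$.

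## 3. Construction of the map

Identify $w\in\mathbb Z^r$ with the cocharacter $a\mapsto(a^{w^{(1)}},\dots,a^{w^{(r)}})$ of $T$, and put $\theta_w=\sum_i w^{(i)}\theta_i$. Let $\iota_1,\dots,\iota_r$ be the standard basis of $\mathbb Z^r$. In $E=E_{m,M}$ we have
$$\partial(\theta_w\xi)=-(m\cdot w)\xi-\theta_w\partial\xi.\tag{5}$$
So if $m\cdot w=1$, the projection $Z_{m,M}\to E/\theta_wE$ is bijective, with inverse $\xi\mapsto-\partial(\theta_w\xi)$.

Since $\theta_i^2=0$ and $(\operatorname{dlog}a)^2=0$, we have
$$B(xx')=B(x)B(x'),\quad B(w(a))=1+\theta_w\operatorname{dlog}a,\quad\partial B(x)=-\operatorname{dlog}(x^m)B(x).$$
In particular $\phi_m$ is a cocycle.

For each $m$, fix a basis $w_1,\dots,w_r$ of $\mathbb Z^r$ with $m\cdot w_1=1$ and $m\cdot w_j=0$ for $j\ge2$. Write $x=\prod_jw_j(u_j)$, so that $u_1=x^m$. Reducing modulo $\theta_{w_1}$ and normalizing signs gives
$$Z^s_{m,M}\cong\bigoplus_{I\subset\{2,\dots,r\}}\mathbb W_M\Omega^{s+|I|},\qquad\phi_m(x|y)\mapsto\big([u_1]\operatorname{dlog}u_I\operatorname{dlog}y\big)_I.\tag{6}$$

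Because all $m_i\ge1$, the form $\phi_m$ is regular on $\mathbb A^r\times\mathbb G_m^s$. It restricts to zero on $x_i=0$ and on $y_j=1$. By (W2) it defines a morphism
$$\Phi_{m,M}:\mathbb Z_{\rm tr}(\mathbb A^r\times\mathbb G_m^s)\to Z^s_{m,M}.$$
By (P), this is a ring homomorphism on $\mathcal Z^*$.

**Proposition 4.** *The map $\Phi_{m,N}$ induces a morphism $\Phi_m:H^s_\nu\to Q^s_m$.*

*Proof.* Since $Q_m^s$ is a reciprocity sheaf, it suffices to check the relations over fields. Let $(C,\gamma,f)$ define a relation, with $\gamma=(x,y)$. We may assume that no $x_i$ is identically zero. We apply (W3), coefficientwise in $\Lambda$, to
$$\eta=\operatorname{dlog}f\cdot\phi_m(x|y).$$

Fix $P\in C$, with local ring $\mathcal O$ and uniformizer $\pi$. Adjoin to $E_{m,N}(\mathcal O)$ a closed exterior variable $\ell$ of degree 1, standing for $\operatorname{dlog}\pi$. Put $\operatorname{res}(\alpha+\ell\beta)=\beta(P)$; this map anticommutes with $\partial$. For a unit $a$, lift $\operatorname{dlog}(\pi^na)$ to $n\ell+\operatorname{dlog}a$. This lifts $B(x)$, $\operatorname{dlog}y$ and $\operatorname{dlog}f$ to $E_{m,N}(\mathcal O)[\ell]$.

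*Suppose $P$ does not lie over the modulus.* If all $x_i$ are units, the residue of $\eta$ is $\operatorname{ord}(f)\,\phi_m(\gamma(P))$. If some $x_i(P)=0$, then $[x^m]$ is regular and vanishes at $P$. The residue is then zero, and the same formula holds.

*Suppose $P$ lies over the modulus.* Then
$$\operatorname{ord}(f-1)\ge\sum_i\nu_i\max(0,-\operatorname{ord}x_i)+\sum_j|\operatorname{ord}y_j|>0.$$
Write $[f]-1=\sum_{n\le N}V_n[g_n]$. Reduction modulo $f-1$ shows that $g_n\in(f-1)\mathcal O$. Put $h_n=g_nx^{nm}$. Since $\phi_m$ is a cocycle,
$$\eta=[f]^{-1}\partial\big(([f]-1)\phi_m\big)=[f]^{-1}\sum_{n\le N}\partial\big(V_n[h_n]\,B(x)\operatorname{dlog}y\big).$$
Furthermore,
$$\operatorname{ord}h_n\ge\sum_{\operatorname{ord}x_i<0}(\nu_i-nm_i)|\operatorname{ord}x_i|+\sum_{\operatorname{ord}x_i>0}nm_i\operatorname{ord}x_i+\sum_j|\operatorname{ord}y_j|,$$
and every term on the right is nonnegative. Thus $\eta$ has a logarithmic pole, with residue
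$$-\sum_{n\le N}\partial\big(V_n[h_n(P)]\cdot\operatorname{res}(B(x)\operatorname{dlog}y)\big).$$

Suppose $h_n(P)\ne0$. Then all $y_j$ are units, and $\operatorname{ord}x_i\neq0$ only when $nm_i=\nu_i$. At least one $x_i$ has a pole, because $P$ lies over the modulus. Hence $n=N$, and $w=(\operatorname{ord}x_i)_i$ is supported on $J$. Now $B(x)=(1+\theta_w\ell)B(x')$ with $x'\in T(\mathcal O)$, so the residue lies in $\partial(\theta_w\Lambda\otimes V_N\Omega^*)\subset R_m(K(P))$.

Traces preserve $R_m$. So (W3) gives $\Phi_{m,N}(\gamma_*\operatorname{div}f)\in R_m(K)$. ∎

## 4. Idempotents

Put $A_M=h_0(P_{M,M})(K)$. By (1),
$$A=\varprojlim A_M=\mathbb W(K)\times(\mathbb Z\oplus K^\times)\times\mathbb W(K).$$
Let $e^-,e^0,e^+$ be the units of the three factors. They are defined over $k$. When we use an element of $A$ as a cycle, we mean a cycle with the same image in $A_M$, where $M$ is large enough for the finitely many maps being considered.

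Define two finite correspondences to $\mathbb G_m$, with coordinate $X$, by
$$\sigma(a)=\{X^{M+1}-aX^M+1=0\}-\{X^{M+1}+1=0\},$$
$$\kappa(b)=\{X^M=b\}-\{X^M=1\}.$$
Their nonconstant parts are the transposes of $X\mapsto X+X^{-M}$ and $X\mapsto X^M$. They are therefore admissible, and define maps
$$\sigma:P_{0,M}/\{0\}\to P_{M,M},\qquad\kappa:\mathbb G_m^+\to P_{M,M}.$$
By (1), the following hold in $A_M$ for $a,b\in K^\times$:
$$\sigma(a)=e^+\langle a\rangle,\qquad e^0+\kappa(b)=e^0\langle b\rangle.\tag{7}$$

For a cocharacter $w$, put $h(w)=\sum_i\nu_i\max(w^{(i)},0)$. The map $w:P_{a,b}\to\boxtimes_iP_{0,\nu_i}$ is admissible when $a\ge h(-w)$ and $b\ge h(w)$. So it induces a ring map $w_*:A\to H^0_\nu(K)$. Using the basis attached to $m$, define the idempotent
$$\epsilon_m=w_{1*}(e^+)\prod_{j\ge2}w_{j*}(e^0)\in H^0_\nu(k).$$

**Proposition 5.** *Almost all $\epsilon_m$ vanish, and $\sum_m\epsilon_m=1$.*

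*Proof.* Let $L/k$ be finite, hence separable. The trace on $\mathbb W_{\nu_1-1}$ is onto, since it is the field trace on each graded piece. So some $\xi\in H^0_\nu(L)$ has trace 1, and $z=\operatorname{Tr}(\xi z_L)$ for all $z\in H^0_\nu(k)$. Thus $H^0_\nu(k)$ injects into the commutative ring $\mathcal R=H^0_\nu(\bar k)$, and we may work there.

Let $\chi:\mathcal R\to\mathbb K$ be a ring map to an algebraically closed field. We claim that
$$\chi\langle x\rangle=\rho(x^{n})\quad\text{for some embedding }\rho:\bar k\to\mathbb K\text{ and some }n\in\mathbb Z^r_{>0}.\tag{8}$$

Each $\mathbb W_l(\bar k)$ is a product of local Artin rings whose residue maps are ghost components. So every ring map $\mathbb W_l(\bar k)\to\mathbb K$ has the form $[a]\mapsto\rho(a)^j$ with $\rho$ an embedding and $j\ge1$. The maps induced by $\iota_i$ and by the diagonal cocharacter factor through such rings, namely $H^0_{(\nu_i)}(\bar k)$ and $H^0_{(\sum\nu_i)}(\bar k)$. Hence
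$$\chi\langle x\rangle=\prod_{i=1}^r\rho_i(x_i)^{j_i},\qquad\prod_{i=1}^r\rho_i(a)^{j_i}=\rho_0(a)^{j_0},\tag{9}$$
with all $j_i\geq1$.

Call two embeddings equivalent if they differ by an integer power of Frobenius; for $p=0$ this means that they are equal. Pairwise inequivalent embeddings are algebraically independent as functions on $\bar k$. Indeed, by Artin's theorem [La, VI, §12], algebraically dependent additive maps satisfy a nonzero additive polynomial. Such a relation would contradict the linear independence of distinct characters.

In each class occurring among $\rho_0,\dots,\rho_r$, choose a representative of which the others are nonnegative Frobenius powers. The second equation of (9) becomes an equality of monomials in algebraically independent functions. Its right side involves only one class, so only one class occurs. This proves (8).

Let $j=n\cdot w$ and $z\in Z_0(\mathbb G_{m,\bar k})$. By (8), $\chi(w_*z)$ equals $\rho(\mathrm{gh}_j\tau z)$, $\deg z$ or $\rho(\mathrm{gh}_{-j}\tau^-z)$, according as $j$ is positive, zero or negative. Therefore $\chi(\epsilon_m)=1$ if $n$ is a positive multiple of $m$, and $\chi(\epsilon_m)=0$ otherwise.

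So the open sets $\{\epsilon_m\neq0\}$ partition $\operatorname{Spec}\mathcal R$. By quasi-compactness, almost all are empty. An idempotent is determined by its open set, and the proposition follows. ∎

## 5. One Witt variable

In this section $r=1$. Let $F_n$ and $V_n$ act on $\mathcal Z^*$ by pushforward and flat pullback along $x\mapsto x^n$. Let $\Delta$ be the pushforward along $(x,y)\mapsto(x,x,y)$, so that $\Delta\langle x|y\rangle=\langle x|x,y\rangle$.

The next lemma is a case of [Ko, Theorem 4.6], which is proved there using logarithmic blow-up invariance. Here it follows from the fact that derivations kill idempotents.

**Lemma 6.** *The operator $\Delta$ induces a map $H^q_{(M+1)}(K)\to H^{q+1}_{(M)}(K)$.*

*Proof.* Put $C^q=h_0(P_{M+1,M+1}\boxtimes(\mathbb G_m^+)^{\boxtimes q})(K)$. The diagonal $P_{M+1,M+1}\to P_{0,M}\boxtimes P_{1,1}$ is admissible, so $\Delta:C^q\to H^{q+1}_{(M)}(K)$ is defined. By (P) and multilinearity in $y$,
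$$\Delta(zz')=\Delta(z)z'+z\Delta(z')\qquad(z\in C^0,\ z'\in C^q).$$
The idempotent $e^+$ has image 1 in $H^0_{(M)}(K)$. Taking $z=z'=e^+$ gives $\Delta e^+=2\Delta e^+$, so $\Delta e^+=0$. Hence $\Delta(e^+z')=\Delta z'$. By (7), $\Delta\circ(\sigma\boxtimes\mathrm{id})$ is the required map. ∎

**Proposition 7.** *For $M\geq2$ there are ring maps $\psi:\mathbb W_M\Omega^*_K\to H^*_{(M)}(K)$ that commute with traces and satisfy $\psi([a]\operatorname{dlog}b)=\langle a|b\rangle$.*

*Proof.* **Step 1: the identities.** Topologize $\mathcal Z^*$ by the ideals $\mathcal I_l=\ker(\mathcal Z^*\to H^*_{(l)}(K))$. Admissibility gives $F_n\mathcal I_{nl}\subset\mathcal I_l$ and $V_n\mathcal I_l\subset\mathcal I_{nl}$. Lemma 6 gives $\Delta\mathcal I_{l+1}\subset\mathcal I_l$. So these operators are continuous and act on the graded-commutative ring $\mathcal E=\mathcal Z^*/\bigcap_l\mathcal I_l$.

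The identities (2) hold already for cycles, as one checks on points over $\bar K$. By (P) and the multilinear alternating property in $y$, the operator $\Delta$ is a graded derivation of $\mathcal E$, and
$$\Delta^2=0,\qquad\Delta F_n=nF_n\Delta,\qquad V_n\Delta=n\Delta V_n.$$
The identities (3) hold with $d=\Delta$, because
$$F_n\Delta V_n\langle x|y\rangle=\langle x|(-1)^{n-1}x,y\rangle=\Delta\langle x|y\rangle,\qquad F_n\Delta\langle a\rangle=\langle a^n|a\rangle=\langle a\rangle^{n-1}\Delta\langle a\rangle.$$

**Step 2: truncation.** For a finite truncation set $S$, let $\mathcal J_S$ be the closure of $\sum_{l\notin S}(V_l\mathcal E+\Delta V_l\mathcal E)$. By Step 1 it is a differential ideal, and $V_n\mathcal J_{S/n}\subset\mathcal J_S$.

We also have $F_n\mathcal J_S\subset\mathcal J_{S/n}$. To see this, let $l\notin S$ and write $n=cn'$, $l=cl'$ with $in'+jl'=1$. Then $l'\notin S/n$, and
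$$F_nV_l=cV_{l'}F_{n'},\qquad F_n\Delta V_l=i\,\Delta V_{l'}F_{n'}+j\,V_{l'}F_{n'}\Delta.$$
In degree zero, $\tau$ identifies $\mathcal E/\mathcal J_S$ with $\mathbb W_S(K)$, compatibly with $F_n$ and $V_n$. So $S\mapsto\mathcal E/\mathcal J_S$ is a Witt complex, and it receives a map from $\mathbb W_S\Omega_K^*$.

Since $\tau(V_n\langle a\rangle)=1-at^n$, principle (P) gives $V_n\mathcal Z^*\subset\mathcal I_n$. For $n>M$ it follows that both $V_n\mathcal Z^*$ and $\Delta V_n\mathcal Z^*$ lie in $\mathcal I_M$. Thus $\mathcal E/\mathcal J_{\{1,\dots,M\}}$ maps to $H^*_{(M)}(K)$. We obtain a ring map $\psi$ with
$$\psi(\tau z)=z,\qquad\psi(d\tau z)=\Delta z\quad(z\in\mathcal Z^0),\qquad\psi(\operatorname{dlog}b)=\langle1|b\rangle.\tag{10}$$
These formulas determine $\psi$, so it is natural in $K$.

**Step 3: traces.** By transitivity, we may assume that $L=K(\alpha)$, with $\alpha\neq0$, is separable or purely inseparable of degree $p$. Then $\Omega^*_L$ is additively generated by forms
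$$a\lambda,\qquad da\cdot\lambda,\qquad c\operatorname{dlog}\alpha\cdot\lambda,$$
where $a\in L$, $c\in K$, and $\lambda$ is a log monomial over $K$. In the separable case the first type suffices. In the inseparable case, use
$$i\,c\alpha^i\operatorname{dlog}\alpha=d(c\alpha^i)-c\alpha^i\operatorname{dlog}c\qquad(0<i<p).$$
By (4), it follows that $\mathbb W_M\Omega^*_L$ is generated as a $\mathbb W_M\Omega^*_K$-module by $\mathbb W_M(L)$, $d\mathbb W_M(L)$ and $\operatorname{dlog}\alpha$. The maps $\psi\circ\operatorname{Tr}$ and $\operatorname{Tr}\circ\psi$ are both linear over $\mathbb W_M\Omega^*_K$. They agree on these generators by (10) and (W2). ∎

## 6. Proof of Theorem 2

Return to arbitrary $r$. Fix $K$ and $m$. Choose $M\ge N$ with $M\ge\sum_i\nu_i|w_j^{(i)}|$ for all $j$. Write $\tilde\Phi=\Phi_{m,M}$ and $\tilde Z=Z^s_{m,M}(K)$.

**Lemma 8.** *There is a homomorphism $\Psi:\tilde Z\to H^s_\nu(K)$ with $\Psi\tilde\Phi(z)=\epsilon_mz$ for all $z\in\mathcal Z^s$.*

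*Proof.* The map $u\mapsto x=\prod_jw_j(u_j)$ is admissible from $P_{M,M}^{\boxtimes r}$ to $\boxtimes_iP_{0,\nu_i}$, because every valuation satisfies
$$\sum_i\nu_i\max(0,-\operatorname{ord}x_i)\le M\sum_j|\operatorname{ord}u_j|.$$
For $I\subset\{2,\dots,r\}$, precompose it with $\sigma$ in the first factor, with $\kappa$ in the factors indexed by $I$, and with the constant cycle $e^0$ in the other factors. Take the product with the identity of $(\mathbb G_m^+)^{\boxtimes s}$. This gives a morphism $\Gamma_I:H^{|I|+s}_{(M)}\to H^s_\nu$.

Using (6), put $\Psi((\omega_I)_I)=\sum_I\Gamma_I\psi(\omega_I)$. By (7),
$$\Psi\tilde\Phi\langle x|y\rangle=w_{1*}\sigma(u_1)\prod_{j\ge2}w_{j*}\big(e^0+\kappa(u_j)\big)\cdot\langle1|y\rangle=\epsilon_m\langle x|y\rangle.$$
All these maps commute with traces, so (P) finishes the proof. ∎

Next we evaluate $\tilde\Phi$ along a cocharacter $w$. Put $\mu=m\cdot w$. By (P) and (W2), every $z\in Z_0(\mathbb G_{m,K})$ satisfies
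$$\tilde\Phi(w_*z)=\begin{cases}F_\mu\tau z+\theta_wF_\mu d\tau z&\mu>0,\\ \deg z+\theta_w\operatorname{dlog}\operatorname{Nm}z&\mu=0,\\ F_{-\mu}\tau^-z-\theta_wF_{-\mu}d\tau^-z&\mu<0,\end{cases}\tag{11}$$
$$\tilde\Phi\big((w\times\mathrm{id})_*\Delta z\big)=F_\mu d\tau z\qquad(\mu>0).\tag{12}$$
Formula (11) holds for every primitive vector and at every level. It shows that $w_*e^+$, $w_*e^0$, $w_*e^-$ map to 1 when the superscript is the sign of $\mu$, and to 0 otherwise. Hence
$$\Phi_{m',N(m')}(\epsilon_m)=\begin{cases}1&m'=m,\\0&m'\ne m.\end{cases}\tag{13}$$

**Lemma 9.** *The map $\tilde\Phi:\mathcal Z^s\to\tilde Z$ is onto. Every element of $\ker(\tilde Z\to Q^s_m(K))$ is the image of a cycle whose class in $H^s_\nu(K)$ is zero.*

*Proof.* For $I\subset\{1,\dots,r\}$, put $\theta_I=\prod_{i\in I}\theta_i$. Let $G(n,I)\subset\tilde Z$ be generated by the elements $\partial(\theta_IV_n[c]\lambda)$, where $c\in K^\times$ and $\lambda$ is a log monomial of degree $s-1+|I|$.

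**Generators.** For $0\le l\le M$ we claim that
$$\ker(\tilde Z\to Z^s_{m,l}(K))=\sum_{n>l}\sum_IG(n,I).$$
The inclusion $\supset$ is clear. An element $\xi$ of the kernel equals $-\partial(\theta_{w_1}\xi)$ by (5). By (4), $\theta_{w_1}\xi$ is a combination of terms $\theta_I\omega$ and $\theta_Id\omega$, where $\omega=V_n[c]\lambda$ and $n>l$. Finally, $\partial^2(\theta_I\omega)=0$ gives $\partial(\theta_Id\omega)=\pm\partial(\partial\theta_I\cdot\omega)$. This proves the claim.

Taking $l=0$, we see that the groups $G(n,I)$ generate $\tilde Z$. Taking $l=N$, we see that the kernel of $\tilde Z\to Q^s_m(K)$ is generated by the groups $G(n,I)$ of two kinds:

1. those with $n=N$ and $I\cap J\ne\emptyset$;
2. those with $nm_i>\nu_i$ for some $i$.

**The case $I\neq\emptyset$.** Let $\mu=m\cdot w>0$, and let $z$ represent the element $(0,0,V_{n\mu}[c])$ of $A$. By (11),
$$\tilde\Phi(w_*z)=\mu V_n[c]+\theta_wdV_n[c]=-\partial(\theta_wV_n[c]).$$
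Multiplying by the cocycle $\phi_m(b|y)$, for $b\in T(K)$, gives
$$\tilde\Phi\big(w_*z\cdot\langle b|y\rangle\big)=-\partial\big(\theta_wV_n[cb^{nm}]B(b)\operatorname{dlog}y\big).$$
Here $cb^{nm}$ and $b$ can be chosen independently. By inclusion–exclusion, the span of the elements $B(b)$ contains every product $\prod_{i\in I'}\theta_i\operatorname{dlog}b_i$. So combinations of these cycles realize every degree $s$ element
$$\partial(\theta_w\theta_{I'}V_n[c]\lambda).\tag{14}$$
Taking $w=\iota_i$ realizes all $G(n,I)$ with $i\in I$.

If $n\mu\ge h(w)$, these cycles have class zero in $H^s_\nu(K)$. Indeed, $w_*$ factors through $h_0(P_{a,h(w)})(K)$ for $a=\max(1,h(-w))$, and $z$ vanishes there by (1).

For $w=\iota_i$ this condition reads $nm_i\ge\nu_i$, which handles the first kind. If $nm_i>\nu_i$, the condition holds for $w=\iota_i$, and also for $w=t\iota_i+\iota_j$ with any $j$ and $t\gg0$. Since (14) is linear in $w$, this handles the second kind for all $I\neq\emptyset$.

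**The case $I=\emptyset$.** We may assume $s\ge1$, since otherwise $G(n,\emptyset)=0$. Take $w=\iota_i$ and $z$ as above. By (12), the cycles $(\iota_i\times\mathrm{id})_*\Delta z\cdot\langle1|y\rangle$ map to $dV_n[c]\operatorname{dlog}y$, and these elements generate $G(n,\emptyset)$.

If $nm_i>\nu_i$, then $z$ vanishes in $H^0_{(\nu_i+1)}(K)=\mathbb W_{\nu_i}(K)$. By Lemma 6, $\Delta z$ vanishes in $H^1_{(\nu_i)}(K)$. So these cycles have class zero. ∎

**End of the proof.** By Lemmas 8 and 9, $\Psi$ kills $\ker(\tilde Z\to Q^s_m(K))$. Hence $\Phi_m(z)=0$ implies $\epsilon_mz=0$. This holds for every $m$, including those with $N(m)=0$. By Proposition 5, the map $(\Phi_m)_m$ is injective on $H^s_\nu(K)$.

Each $\Phi_m$ is onto, by Lemma 9 and (6). By (13), the element $\epsilon_mz$ has image $\Phi_m(z)$ in the summand indexed by $m$, and image zero in the others. So $(\Phi_m)_m$ is onto.

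The kernel and cokernel of $H^s_\nu\to\bigoplus_mQ^s_m$ are therefore reciprocity sheaves vanishing on all fields. Hence they are zero. ∎

## 7. Consequences

### Proof of Corollary 3 and Theorem 1(a)

Suppose all $\nu_i$ are invertible in $k$. If $J=\emptyset$, then $N'=N$ and $R_m=0$.

If $i\in J$, then $N'=N-1$, and both $N$ and $m_i$ are invertible. By (4) and $dV_N=N^{-1}V_Nd$, the kernel of $E_{m,N}\to E_{m,N-1}$ is $\Lambda\otimes V_N\Omega^*$. It contains $R_m$. Conversely, by (5), a cocycle $\xi$ in this kernel equals $-m_i^{-1}\partial(\theta_i\xi)$, which lies in $R_m$.

In both cases $Q^s_m=Z^s_{m,N'}$, and (6) gives the first formula. For $\nu=\mathbf 2$, only $m=(1,\dots,1)$ contributes. The basis $w_1=\iota_1$, $w_j=\iota_j-\iota_1$ then gives Theorem 1(a).

For $r=1$ and $\nu=(n)$, in any characteristic, we have $m=1$ and $N=n$. Setting $\theta_1=0$ identifies $Z^s_{1,n}$ with $\mathbb W_n\Omega^s$ and $R_1^s$ with $V_n\Omega^s$. ∎

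### Proof of Theorem 1(c)

Let $p=2$ and $\nu=\mathbf 2$. The contributing vectors are the $m\in\{1,2\}^r$ for which $\Sigma=\{i:m_i=1\}$ is nonempty. Put $i_0=\min\Sigma$, and identify $Z_{m,N}$ with $E_{m,N}/(\theta_{i_0})$ as in §3.

Suppose $m\ne(1,\dots,1)$. Then $N=1$ and $J$ is the complement of $\Sigma$. The ideal $\mathfrak a=(\theta_j)_{j\in J}$ of $E_{m,1}$ is stable under $\partial$, because $\partial\theta_j=-2=0$. So $R_m=\partial\mathfrak a\subset\mathfrak a$. For $\xi\in\mathfrak a$, the element $-\partial(\theta_{i_0}\xi)$ of $R_m$ is congruent to $\xi$ modulo $\theta_{i_0}$. Hence
$$Q^s_m=\big(E_{m,1}/(\theta_{i_0},\mathfrak a)\big)^s=\bigoplus_{I\subset\Sigma\setminus\{i_0\}}\Omega^{s+|I|},$$
with the stated components.

Suppose $m=(1,\dots,1)$. Then $N=2$ and $J=\{1,\dots,r\}$. For $I\subset\{2,\dots,r\}$, the relations $\partial(\theta_1\theta_IV_2\omega)$ kill $V_2\Omega^*$ in the component $I$. Modulo these, the relations $\partial(\theta_IV_2\omega)$ with $I\ne\emptyset$ kill $dV_2\Omega^*$ in the component $I$. By (4),
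$$Q^s_m=\mathbb W_2\Omega^s/V_2\Omega^s\ \oplus\bigoplus_{\emptyset\ne I\subset\{2,\dots,r\}}\Omega^{s+|I|}.$$
By [Il, I.3.11], $F_2$ identifies the first summand with $\Omega^s_{\rm closed}$. It sends $[a_1\cdots a_r]\operatorname{dlog}b$ to $(a_1\cdots a_r)^2\operatorname{dlog}b$. This proves the formula.

In particular, $(a\mid b)\mapsto a^2\operatorname{dlog}b$ and $(a,b)\mapsto a^2b$ are bounded symbols. For the first, the left side of (ST2) with $c=1$ is
$$a\,da+(1+a)\,da=da,$$
which is nonzero over $k(a)$. For the second, the two sides of (ST3) with $c=d=1$ differ by $ab(1+a)(1+b)$, which is nonzero over $k(a,b)$. ∎

### Proof of Theorem 1(b)

**The presentation.** The algebra here is in the spirit of the combinatorial differential forms of Kock and Breen–Messing.

Let $U$ be the quotient of $K^{\otimes r}\otimes(K^\times)^{\otimes s}$ by (ST1)–(ST3). The forms in (a) satisfy these relations, by inspection or by [Ko]. So they give a map
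$$U\to\bigoplus_I\Omega_K^{s+|I|}.$$
This map is onto. Indeed, fix $c=a_1\cdots a_r$ and put $a_j=1$ for $j\notin I\cup\{1\}$. The alternating sum over all ways of replacing some $a_j$, $j\in I$, by 1 isolates $c\operatorname{dlog}a_I\operatorname{dlog}b$ in the component $I$.

The group $U$ is a $K^{\otimes r}$-module, and a $K$-vector space through the first factor. Write $a^{(j)}$ for $a$ acting in the $j$th factor, and put $\delta_ja=a^{(j)}-a^{(1)}$. Write $\{a\}$ for an entry in a multiplicative slot. The relations have the following consequences.

- (ST3) says that $(a^{(i)}-a^{(j)})(b^{(i)}-b^{(j)})$ acts as zero. So $\delta_ja\,\delta_jb=0$, and $\delta_j$ acts as a derivation. Also $(\delta_ia-\delta_ja)^2=0$, so $\delta_ia\,\delta_ja=0$ because 2 is invertible.
- (ST2) in the first additive slot, together with $\{-1\}=0$, says that $a\mapsto a\{a\}$ is additive. It is therefore a derivation.
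- Subtracting (ST2) in slot 1 from (ST2) in slot $j$ gives $\delta_ja\cdot(\{a\}-\{1-a\})=0$. Since $\{a\}-\{1-a\}=(1-a)^{-1}\{a\}$, we get $\delta_ja\cdot\{a\}=0$.
- (ST1) and $\{-1\}=0$ make the multiplicative slots alternating.

Consequently there are well-defined $K$-linear maps
$$\Omega^{s+|I|}_K\to U,\qquad\operatorname{dlog}a_I\operatorname{dlog}b\mapsto\prod_{j\in I}(a_j^{-1}\delta_ja_j)\cdot\{b_1,\dots,b_s\}.$$
Their sum sends the image of $a_1\otimes\dots\otimes a_r\otimes b$ to $a_1\prod_{j\ge2}(a_j+\delta_ja_j)\{b_1,\dots,b_s\}$, which is the original element. So the map from $U$ is also injective, and $U\cong H^s_{\mathbf 2}(K)$.

**The characterization of boundedness.** Bounded symbols satisfy (ST1)–(ST3) by the presentation. Conversely, let $\varphi$ be an $(r,s)$-symbol for $F$ satisfying them. By [Ko, Lemma 3.3] it gives a morphism $\varphi:\mathbb Z_{\rm tr}(\mathbb A^r\times\mathbb G_m^s)\to F$. The presentation gives maps $\bar\varphi:H^s_{\mathbf 2}(K)\to F(K)$ that agree with $\varphi$ on rational points.

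It suffices to show that $\bar\varphi$ commutes with traces. For then $\varphi$ factors through $H^s_{\mathbf 2}$ on fields, hence as a morphism of sheaves, and it is bounded by [Ko, Theorem 3.5]. We may assume $K$ is finitely generated over $k$.

If $L/K$ is finite separable, then $\Omega_L^*=L\otimes_K\Omega_K^*$. So $H^s_{\mathbf 2}(L)$ is generated by points whose coordinates, except the first, lie in $K$. For these points, compatibility with the trace is the projection formula in the definition of a symbol.

It remains to treat a purely inseparable extension $L=K[t]/(t^p-c)$. Put
$$\mathcal O=K[v]_{(v)},\qquad\mathcal O'=\mathcal O[t]/(t^p-vt-c).$$
This is a finite, generically separable extension of discrete valuation rings, with closed fibre $L/K$. Lift a given $L$-point $P$ of $\mathbb A^r\times\mathbb G_m^s$ to an $\mathcal O'$-point, and let $z$ be its transfer to $\mathcal O$.

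The module $\Omega^*_{\mathcal O}$ is spanned by log monomials in units. By (a) and the alternating sum above, $z$ therefore has the same class in $H^s_{\mathbf 2}(\mathcal O)$ as a combination $z'$ of $\mathcal O$-points. By the separable case, $\varphi(z-z')$ vanishes in $F(K(v))$, and hence in $F(\mathcal O)$. Setting $v=0$ gives
$$\operatorname{Tr}_{L/K}\varphi(P)=\varphi(z'|_{v=0})=\bar\varphi(\operatorname{Tr}_{L/K}P).$$
Rational points generate $H^s_{\mathbf 2}(L)$, so this completes the proof. ∎
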